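\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\begin{document}

\title[Simplifying the Lieb-Robinson bound]{Simplifying the Lieb-Robinson bound\\
for long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Lieb-Robinson bound of Matsuta, Koma and Nakamura
for quantum spin systems with long-range many-body interactions.
The proof consists of Duhamel's formula and one induction.
It yields the first two terms of their bound with the same constants, and shows that the third term
can be omitted.
\end{abstract}

\maketitle

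\section{Introduction}

Lieb and Robinson \cite{LR} showed that short-range interactions confine the spreading of a local
observable, up to small tails, to a distance proportional to time (see also \cite{NS,NOS}).
For interactions with power-law decay, the bound of Hastings and Koma \cite{HK} allows this distance
to grow exponentially. Foss-Feig, Gong, Clark and Gorshkov \cite{FGCG} reduced the growth to a power of time
for two-body interactions, by splitting the Hamiltonian into a short-range and a long-range part.
Matsuta, Koma and Nakamura \cite{MKN} turned this idea into a theorem for general many-body interactions.
Their proof has three components: a comparison of two dynamics in the interaction picture,
a finite-range Lieb-Robinson bound obtained from a series over chains of interactions,
and a summation of that bound over all distant long-range terms.
Else, Machado, Nayak and Yao \cite{EMNY} improved the spatial decay, and Teufel and Wessel \cite{TW}
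the dependence on the size of the support. Both works keep these three components and iterate them.

In this paper, we prove the theorem of \cite{MKN} by a shorter route.
The point is to remove only those long-range terms which touch a neighborhood of the evolving observable.
Their total norm is bounded independently of the volume, so the trivial commutator estimate suffices for them.
The other long-range terms stay in the Hamiltonian and are never estimated against a spatial decay,
because the Lieb-Robinson iteration can be stopped when it leaves the neighborhood.
Thus the summation over distant terms disappears, together with the third term of the bound.
Moreover, a single Duhamel inequality gives both the comparison of the dynamics and the step of the iteration.
We need no interaction picture, no Jacobi identity and no series over chains.

Several ingredients are known. The splitting by range is due to \cite{FGCG}, and the induction is a finite
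form of the iteration in \cite{HK,NS}. Our Duhamel inequality is a variant of \cite[Lemma~3.1]{MKN}.
Deriving Lieb-Robinson bounds from Duhamel's formula, by deleting the terms that meet a support,
is the method of Rubiliani, Wesle and Wessel \cite{RWW} and of earlier work cited there.
A related use of an unperturbed region between two observables appears in \cite{TB}, for one-dimensional systems.
Our contribution is to localize the splitting, and to observe that this alone proves the theorem of \cite{MKN}
in a stronger form. We have not found this argument in the literature.

Section~\ref{sec:model} describes the models and states the result, Theorem~\ref{thm:main}.
Section~\ref{sec:decomp} introduces the local splitting and the Duhamel inequality, and
Section~\ref{sec:proof} deduces the theorem. The induction is carried out in Appendix~\ref{app:LR}.
No result from the literature is used in the proofs.

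\section{Setting and main result}
\label{sec:model}

We work in the setting of \cite{MKN}. The sites form a countable metric space $(\Omega,d)$ whose balls satisfy
\begin{equation}
\label{eq:vol}
\#\{y\in\Omega \mid d(x,y)\le r\}\le g(r),\qquad x\in\Omega,\ r\ge0,
\end{equation}
for some finite function $g$. Each site $x$ carries a Hilbert space $\mathscr{H}_x$.
For a nonempty finite set $Z\subset\Omega$, with cardinality $|Z|$ and diameter $\diam(Z)$,
let $\mathscr{A}_Z$ be the algebra of bounded operators on $\bigotimes_{x\in Z}\mathscr{H}_x$.
It is embedded in the algebras of larger sets by tensoring with the identity, so that
observables on disjoint sets commute.

An interaction assigns a self-adjoint $h_Z\in\mathscr{A}_Z$ to each such $Z$.
On a finite set $\Lambda\subset\Omega$, it defines the Hamiltonian and the dynamics
\[
H_\Lambda=\sum_{Z\subset\Lambda}h_Z,\qquad
\tau_{t,\Lambda}(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}.
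\]

\begin{ass}
\label{ass:A}
There are a function $f$ on $[0,\infty)$ and a constant $\mathcal{C}_0>0$ such that,
for every $x\in\Omega$ and $R\ge0$,
\begin{align}
\sum_{\substack{Z\ni x;\\ \diam(Z)\ge R}}\|h_Z\|&\le f(R),
\label{eq:tail}\\
\sum_{Z\ni x}|Z|\,\|h_Z\|=\sum_{y\in\Omega}\,\sum_{Z\ni x,y}\|h_Z\|&\le\mathcal{C}_0.
\label{eq:C0}
\end{align}
\end{ass}

For example, a two-body interaction on $\ze^D$ with
$\|h_{\{x,y\}}\|\le \mathrm{const.}\,[1+d(x,y)]^{-\alpha-D}$, $\alpha>0$,
satisfies these conditions with
\begin{equation}
\label{eq:power}
g(r)=C(1+r)^D,\qquad f(R)=C'(1+R)^{-\alpha}.
\end{equation}

\begin{thm}
\label{thm:main}
Suppose \eqref{eq:vol} and Assumption~\ref{ass:A}, and put $v=2e\mathcal{C}_0$.
Let $X,Y\subset\Lambda$ be nonempty, $r=d(X,Y)$, $A\in\mathscr{A}_X$ and $B\in\mathscr{A}_Y$.
Then, for all $R>0$ and $t\ge0$,
\begin{equation}
\label{eq:main}
\|[\tau_{t,\Lambda}(A),B]\|
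\le 2\|A\|\,\|B\|\,|X|\,e^{vt-r/R}+4\|A\|\,\|B\|\,|X|\,t\,g(r)f(R).
\end{equation}
\end{thm}

The main result of \cite{MKN}, Theorem~2.1 there, assumes in addition that $R\ge1$, that $f$ and $g$ are monotone,
and that $g(r)\le C(1+r)^D$. Its conclusion is \eqref{eq:main}, with the same $v$, and with the nonnegative term
\[
2\mathcal{C}_2\|A\|\,\|B\|\,|X|^2\,tR\,(\max\{r,R\})^Df(R)\,e^{vt-r/R}
\]
added to the right-hand side. It therefore follows from Theorem~\ref{thm:main}, for every $\mathcal{C}_2>0$.

Let us recall how such a bound limits the propagation of information.
Suppose that \eqref{eq:power} holds with $\alpha>D$, and let $r\ge1$.
Following \cite{MKN}, we set $\eta=(\alpha-D)/(\alpha+1)$ and $R=r^{1-\eta}$.
Since $D-\alpha(1-\eta)=-\eta$, the bound \eqref{eq:main} gives
\[
\|[\tau_{t,\Lambda}(A),B]\|\le\|A\|\,\|B\|\,|X|
\Bigl(2e^{vt-r^\eta}+\mathcal{C}_1\frac{t}{r^{\eta}}\Bigr),
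\qquad \mathcal{C}_1=2^{D+2}CC'.
\]
If $r\ge(\lambda vt)^{1/\eta}$ with $\lambda>1$, the expression in parentheses is at most
$2e^{-(\lambda-1)vt}+\mathcal{C}_1/(\lambda v)$, which is small when $\lambda$ and $t$ are large.
So the propagation distance is at most of order $t^{1+\gamma}$, and the velocity of this front is of order $t^\gamma$,
where $\gamma=(D+1)/(\alpha-D)$. These are the exponents of \cite{FGCG,MKN}.
We do not recover here the faster spatial decay of \cite{EMNY,TW}, or the narrower light cones
known under further hypotheses on the interaction \cite{CL,KS,TGB}. See \cite{CLY} for a survey.

\section{Local decomposition of the Hamiltonian}
\label{sec:decomp}

From now on, $\Lambda$, $X$, $Y$, $B$ and $R$ are fixed, and all sums run over subsets of $\Lambda$. Let
\[
N=\{x\in\Lambda\mid d(x,X)<r\},
\]
which is disjoint from $Y$. We split off the long-range terms that meet $N$, and no others:
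\begin{equation}
\label{eq:split}
H_\Lambda=K+V,\qquad
V=\sum_{\substack{Z\cap N\ne\emptyset;\\ \diam(Z)\ge R}}h_Z.
\end{equation}
Thus $K=\sum_Zk_Z$, where $k_Z=0$ if $Z$ occurs in $V$, and $k_Z=h_Z$ otherwise.
By \eqref{eq:tail} and \eqref{eq:vol},
\begin{equation}
\label{eq:V}
\|V\|\le|N|\,f(R)\le|X|\,g(r)f(R).
\end{equation}

For a self-adjoint $H\in\mathscr{A}_\Lambda$, we write $\tau^H_t(O)=e^{itH}Oe^{-itH}$.
The next lemma bounds the effect of deleting a part $W$ of $H$.

\begin{lem}
\label{lem:Duhamel}
Let $H,W,O\in\mathscr{A}_\Lambda$, with $H$ and $W$ self-adjoint. Then, for $t\ge0$,
\[
\|[\tau^H_t(O),B]\|\le\|[\tau^{H-W}_t(O),B]\|+2\|O\|\int_0^t\|[\tau^H_s(W),B]\|\,ds.
\]
\end{lem}

\begin{proof}
Integrating
$\frac{d}{ds}\tau^{H-W}_{s-t}\bigl(\tau^H_{-s}(B)\bigr)=-i\,\tau^{H-W}_{s-t}\bigl([W,\tau^H_{-s}(B)]\bigr)$
over $[0,t]$ gives
\[
\|\tau^H_{-t}(B)-\tau^{H-W}_{-t}(B)\|\le\int_0^t\|[W,\tau^H_{-s}(B)]\|\,ds.
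\]
Hence
\[
\|[O,\tau^H_{-t}(B)]\|\le\|[O,\tau^{H-W}_{-t}(B)]\|+2\|O\|\int_0^t\|[W,\tau^H_{-s}(B)]\|\,ds.
\]
This is the assertion, because $\|[P,\tau_{-s}(B)]\|=\|[\tau_s(P),B]\|$ for any $P$ and either dynamics.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We apply Lemma~\ref{lem:Duhamel} with $H=H_\Lambda$, $W=V$ and $O=A$.
The integrand is at most $2\|V\|\,\|B\|$, so \eqref{eq:V} yields
\[
\|[\tau_{t,\Lambda}(A),B]\|\le\|[\tau^K_t(A),B]\|+4\|A\|\,\|B\|\,|X|\,t\,g(r)f(R).
\]
By Lemma~\ref{lem:LR} below, the first term on the right is at most
$2\|A\|\,\|B\|\,|X|\,e^{vt-r/R}$. This proves \eqref{eq:main}.
\qed

\appendix

\section{The Lieb-Robinson bound for the truncated Hamiltonian}
\label{app:LR}

Outside $N$, the Hamiltonian $K$ of \eqref{eq:split} may have terms of any range.
It nevertheless obeys the same bound as a Hamiltonian of range $R$.

\begin{lem}
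\label{lem:LR}
For $A\in\mathscr{A}_X$ and $t\ge0$, we have
$\|[\tau^K_t(A),B]\|\le2\|A\|\,\|B\|\,|X|\,e^{vt-r/R}$.
\end{lem}

\begin{proof}
Consider the decreasing sequence of sets
\[
N_n=\{x\in\Lambda\mid d(x,X)<r-(n-1)R\},\qquad n=0,1,2,\dots,
\]
in which $N_1=N$. We show by induction on $n$ that
\begin{equation}
\label{eq:ind}
\|[\tau^K_t(O),B]\|\le2\|O\|\,\|B\|\,|S|\,\frac{(2\mathcal{C}_0t)^n}{n!}
\end{equation}
for all nonempty $S\subset N_n$, all $O\in\mathscr{A}_S$ and all $t\ge0$.
For $n=0$, this follows from the trivial bound $2\|O\|\,\|B\|$.

Let $n\ge1$, and put $W=\sum_{Z\cap S\ne\emptyset}k_Z$.
The operator $O$ commutes with $K-W$. It also commutes with $B$, since $S\subset N$.
Therefore $[\tau^{K-W}_t(O),B]=0$, and Lemma~\ref{lem:Duhamel} gives
\[
\|[\tau^K_t(O),B]\|\le2\|O\|\sum_{Z\cap S\ne\emptyset}\int_0^t\|[\tau^K_s(k_Z),B]\|\,ds.
\]
If $k_Z\ne0$ occurs in this sum, then $Z$ meets $N_n\subset N$.
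Hence $\diam(Z)<R$ by the definition of $K$, and so $Z\subset N_{n-1}$.
The induction hypothesis thus applies to each nonzero $k_Z$, and the right-hand side is at most
\[
4\|O\|\,\|B\|\,\frac{(2\mathcal{C}_0)^{n-1}t^n}{n!}\sum_{Z\cap S\ne\emptyset}|Z|\,\|h_Z\|.
\]
The last sum is at most $\mathcal{C}_0|S|$ by \eqref{eq:C0}, which establishes \eqref{eq:ind}.

Finally, take $n=\lceil r/R\rceil$. Then $(n-1)R<r$, so $X\subset N_n$, and we may use \eqref{eq:ind}
with $S=X$ and $O=A$. The lemma follows from
\[
\frac{(2\mathcal{C}_0t)^n}{n!}=e^{-n}\,\frac{(vt)^n}{n!}\le e^{vt-r/R}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL}
C.-F. Chen and A. Lucas,
Finite speed of quantum scrambling with long range interactions,
Phys. Rev. Lett. \textbf{123} (2019), 250605.

\bibitem{CLY}
C.-F. Chen, A. Lucas and C. Yin,
Speed limits and locality in many-body quantum dynamics,
Rep. Prog. Phys. \textbf{86} (2023), 116001.

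\bibitem{EMNY}
D. V. Else, F. Machado, C. Nayak and N. Y. Yao,
Improved Lieb-Robinson bound for many-body Hamiltonians with power-law interactions,
Phys. Rev. A \textbf{101} (2020), 022333.

\bibitem{FGCG}
M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov,
Nearly linear light cones in long-range interacting quantum systems,
Phys. Rev. Lett. \textbf{114} (2015), 157201.

\bibitem{HK}
M. B. Hastings and T. Koma,
Spectral gap and exponential decay of correlations,
Commun. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{KS}
T. Kuwahara and K. Saito,
Strictly linear light cones in long-range interacting systems of arbitrary dimensions,
Phys. Rev. X \textbf{10} (2020), 031010.

\bibitem{LR}
E. H. Lieb and D. W. Robinson,
The finite group velocity of quantum spin systems,
Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{MKN}
T. Matsuta, T. Koma and S. Nakamura,
Improving the Lieb-Robinson bound for long-range interactions,
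Ann. Henri Poincar\'e \textbf{18} (2017), 519--528; arXiv:1604.05809.

\bibitem{NOS}
B. Nachtergaele, Y. Ogata and R. Sims,
Propagation of correlations in quantum lattice systems,
J. Stat. Phys. \textbf{124} (2006), 1--13.

\bibitem{NS}
B. Nachtergaele and R. Sims,
Lieb-Robinson bounds and the exponential clustering theorem,
Commun. Math. Phys. \textbf{265} (2006), 119--130.

\bibitem{RWW}
C. Rubiliani, M. Wesle and T. Wessel,
Lieb-Robinson bounds for irreversible dynamics via adaptive Dyson expansion,
arXiv:2610.12731.

\bibitem{TW}
S. Teufel and T. Wessel,
Lieb-Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions,
arXiv:2507.03319.

\bibitem{TB}
D. Toniolo and S. Bose,
Stability of slow Hamiltonian dynamics from Lieb-Robinson bounds,
arXiv:2405.05958.

\bibitem{TGB}
M. C. Tran, A. Y. Guo, C. L. Baldwin, A. Ehrenberg, A. V. Gorshkov and A. Lucas,
Lieb-Robinson light cone for power-law interactions,
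Phys. Rev. Lett. \textbf{127} (2021), 160401.

\end{thebibliography}

\end{document}
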